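# The complexity of the gradient sampling method for Lipschitz functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burke, Lewis, and Overton introduced the gradient sampling method, now a standard tool for nonsmooth nonconvex minimization. Its global convergence theory is asymptotic, and the known finite-time guarantees for Goldstein stationarity concern other algorithms. In this paper, we determine its worst-case complexity to leading order in the exponent. For a fixed dimension $d$ and a fixed sample size, the method needs $\frac{\Delta}{\delta\epsilon}(L/\epsilon)^{d^2+O(d)}$ iterations to find a $(\delta,\epsilon)$-stationary point of an $L$-Lipschitz function with initial gap $\Delta$. The upper bound holds for every Lipschitz function. The lower bound holds for a convex function with $O(d)$ linear pieces, and it persists, up to logarithms, from every starting point in a prescribed ball. No sample size and no monotone line search makes the method polynomial. We also show that a constant step length, together with a polynomial sample size, does.

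## 1 Introduction

The gradient sampling method [3] minimizes a Lipschitz function $f$ on $\mathbb R^d$ by a randomized form of steepest descent. At the iterate $x_k$, it draws $m\ge d+1$ points $y_1,\dots,y_m$ uniformly from the ball of radius $\delta$ around $x_k$ and sets

$$
x_{k+1}=x_k-t_k\frac{g_k}{\|g_k\|},\qquad g_k=\arg\min\big\{\|g\|:\ g\in\operatorname{conv}\{\nabla f(x_k),\nabla f(y_1),\dots,\nabla f(y_m)\}\big\}.
$$

The length $t_k$ comes from a backtracking Armijo line search. The method stops once $\|g_k\|\le\epsilon$, which certifies that $x_k$ is $(\delta,\epsilon)$-stationary in the sense of Goldstein [10].

The method is widely used, notably in control and eigenvalue optimization; see the survey [2]. Burke, Lewis, and Overton [3] and Kiwiel [13] proved almost sure convergence for functions that are continuously differentiable on an open set of full measure. Helou, Santos, and Simões [11] studied its local behavior on finite maxima of smooth functions. These results do not bound the worst-case number of iterations.

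Meanwhile, a complexity theory has developed for other algorithms. Let $L$ be the Lipschitz constant and $\Delta$ the initial gap. Zhang et al. [19] found $(\delta,\epsilon)$-stationary points with $\widetilde O(\Delta L^2/(\delta\epsilon^3))$ calls to a nonstandard oracle. Davis, Drusvyatskiy, Lee, Padmanabhan, and Ye [8] obtained this bound with ordinary gradients, and gave a cutting plane method with complexity $\widetilde O(\Delta Ld/(\delta\epsilon^2))$. The first rate is also attainable with stochastic gradients [7] and is optimal for zero-respecting algorithms [14]. Deterministic algorithms need exponentially many queries [9, 15]. Davis et al. offer their algorithms as alternatives to gradient sampling, pointing out that it has no finite-time guarantee. To our knowledge, neither an upper nor a lower bound on its worst-case complexity has appeared since.

Our first contribution is *a finite-time guarantee for the unmodified method on every Lipschitz function* (Section 2). Fix $d$, $m$, and the line search constants, and let the first trial step have length $\delta$. Then the expected number of iterations is

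$$
O\Big(\Big(1+\frac{\Delta}{\delta\epsilon}\Big)\Big(\frac L\epsilon\Big)^{d(d+1)}\Big).
$$

This bound is far larger than the cost of exhaustive search: the sampling ball has a net of mesh $\delta\epsilon/L$ with only $(3L/\epsilon)^d$ points. It raises the following question.

> *Does gradient sampling really need an exponent that is **quadratic in the dimension**?*

Our second contribution is to show that *it does, even on convex problems* (Section 3). We construct a maximum of $4(d-1)$ affine functions on which the method needs

$$
\Omega\Big(\frac{\Delta}{\delta\epsilon}\Big(\frac L\epsilon\Big)^{(d-2)^2}\Big)
$$

iterations. Up to logarithmic factors, this holds from every starting point in a prescribed ball, so random initialization is no remedy. The best sample size lowers the total number of gradients only to $(L/\epsilon)^{d+O(1)}$. On a nonconvex variant of the example, the exponent $(d-2)^2$ holds for every step rule that never increases $f$.

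Our third contribution is that *allowing $f$ to increase removes the obstruction* (Section 4). With a constant step length and $m=O(\min\{dL/\epsilon,\,L^2/\epsilon^2\})$ samples, the method stops after $\widetilde O(\sqrt d\,(\Delta+L\delta)/(\delta\epsilon))$ iterations in expectation.

The exponent $d^2$ is the product of two factors of $d$. When a trial step fails, the gradients that could correct the direction fill at least a fraction of order $(\epsilon/L)^d$ of the sampling ball. The minimal norm problem is a randomly sampled convex program in $d+1$ variables. A theorem of Campi and Garatti [5] then shows that progress is at least as likely as $d+1$ simultaneous events of this probability. Our example forces $d-2$ nearly as rare events to occur in a single iteration. In all other iterations, the line search stalls through a mechanism that goes back to Wolfe [18] and that Asl and Overton [1] analyzed for the gradient method.

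The lower bounds concern methods that draw a fresh set of gradients in each iteration. They do not cover variants that carry gradients forward or change the metric, such as [6]. We also leave open the $O(d)$ term in the exponent.

**Notation.** The function $f\colon\mathbb R^d\to\mathbb R$ is $L$-Lipschitz and bounded below, $\partial f$ is its Clarke subdifferential, and $0<\epsilon\le L$. We write $\mathbb B_\delta(x)$ for the open Euclidean ball, $\omega_j$ for the volume of the unit ball in $\mathbb R^j$, and $\hat g=g/\|g\|$. The symbol $P_m(j,p)$ denotes the probability of at least $j$ successes in $m$ independent trials with success probability $p$. For $1\le j\le m$ we have

$$
p^j\le P_m(j,p)\le\min\{mp,(mp)^j\},\qquad\text{and}\qquad P_m(j,p)\ge\tfrac12\ \text{ if } mp\ge j. \tag{1.1}
$$

## 2 Gradient Sampling with a Line Search

In this section, we state the method and bound its running time. We use the following notion of stationarity [10, 19].

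**Definition 2.1** (Goldstein subdifferential). Set $\partial_\delta f(x)=\operatorname{conv}\bigcup_{y\in\mathbb B_\delta(x)}\partial f(y)$. The point $x$ is *$(\delta,\epsilon)$-stationary* if $\operatorname{dist}(0,\partial_\delta f(x))\le\epsilon$.

> **Algorithm 1** $\mathtt{GS}(x_0)$
>
> **Input:** $x_0$, $\delta$, $\epsilon$, sample size $m$, first trial length $\bar t>0$, and $\beta,\gamma\in(0,1)$.
>
> For $k=0,1,2,\dots$
> 1. Sample $y_1,\dots,y_m$ independently and uniformly from $\mathbb B_\delta(x_k)$. Form the *bundle* $G_k=\{\nabla f(x_k),\nabla f(y_1),\dots,\nabla f(y_m)\}$.
> 2. Let $g_k$ be the minimal norm element of $\operatorname{conv}G_k$. If $\|g_k\|\le\epsilon$, return $x_k$.
> 3. Let $t_k$ be the largest $t\in\{\bar t,\gamma\bar t,\gamma^2\bar t,\dots\}$ with $f(x_k-t\hat g_k)<f(x_k)-\beta t\|g_k\|$, or $0$ if there is none.
> 4. Set $x_{k+1}=x_k-t_k\hat g_k$.

The sampled gradients exist almost surely by Rademacher's theorem. If $f$ is not differentiable at $x_k$, we let $\nabla f(x_k)$ stand for any limit of gradients at points tending to $x_k$. For our upper bounds, any element of $\partial_\delta f(x_k)$ chosen before the samples may take its place. The returned point is $(\delta,\epsilon)$-stationary because $g_k\in\partial_\delta f(x_k)$.

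The published versions [2, 3, 13] differ from Algorithm 1 in three small ways.

- They perturb $x_{k+1}$ when it is a point of nondifferentiability, while preserving the Armijo inequality. This does not affect the upper bound. On a piecewise linear function it almost surely never happens for almost every $x_0$, since $x_k-x_0$ lies in a countable set independent of $x_0$.
- Some use the first trial length $\|g_k\|\in[\epsilon,L]$. Our proofs then apply with $\bar t$ replaced by $\epsilon$ in the upper bound and by $L$ in the lower bounds.
- They may reduce $\delta$ and $\epsilon$ instead of stopping. Such a run is a sequence of runs of Algorithm 1. The upper bound applies to each of them and the lower bounds apply to the first.

The vector $g_k$ satisfies $\langle v,g_k\rangle\ge\|g_k\|^2$ for every $v\in G_k$. We measure how often this inequality fails for a new gradient. With $y$ uniform in $\mathbb B_\delta(x)$, define

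$$
V_x(g)=\Pr_y\big[\langle\nabla f(y),g\rangle<\|g\|^2\big].
$$

Violation probabilities of this kind are the subject of scenario optimization [4, 5].

**Theorem 2.2** (Campi and Garatti [5]). *Let $\Theta\subset\mathbb R^D$ be closed and convex, and let $\Theta_\xi\subset\mathbb R^D$ be closed convex sets indexed by a random variable $\xi$. Consider minimizing a linear function over the intersection of $\Theta$ with finitely many of the sets $\Theta_\xi$. Suppose that every such problem has a unique solution and a feasible set with nonempty interior. Let $\theta_m$ be the solution for $m\ge D$ independent samples of $\xi$. Then, for all $p\in(0,1)$,*

$$
\Pr\Big[\Pr_\xi[\theta_m\notin\Theta_\xi]>p\Big]\le\sum_{i=0}^{D-1}\binom mi p^i(1-p)^{m-i}.
$$

**Lemma 2.3.** *Let $m\ge d+1$. Conditionally on the history before iteration $k$,*

$$
\Pr\big[V_{x_k}(g_k)\le p\big]\ge P_m(d+1,p)\qquad\text{and}\qquad \mathbb E\,V_{x_k}(g_k)\le\frac{d+1}{m+1}.
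$$

*Proof.* For a finite nonempty set $G\subset\mathbb R^d$, consider the problem in $d+1$ variables

$$
\min_{u,s}\ s\quad\text{subject to}\quad s\ge\tfrac12\|u\|^2-\langle v,u\rangle\ \text{ for all }v\in G.
$$

Its feasible set has nonempty interior. Let $g$ be the minimal norm element of $\operatorname{conv}G$. Every feasible pair satisfies $s\ge\frac12\|u\|^2-\langle g,u\rangle=\frac12\|u-g\|^2-\frac12\|g\|^2$. The pair $(g,-\frac12\|g\|^2)$ is feasible, so it is the unique solution. It violates the constraint for a vector $v$ exactly when $\langle v,g\rangle<\|g\|^2$.

Now apply Theorem 2.2, with $\Theta$ given by the constraint for $\nabla f(x_k)$. This proves the first claim. The second follows by integrating the tail bound over $p$, since each of its $d+1$ terms has integral $1/(m+1)$. ∎

Next, we show that a failed trial step forces a definite amount of violation.

**Lemma 2.4.** *Let $\epsilon<\|g\|\le L$ and $0<t\le\delta/2$. If $f(x-t\hat g)\ge f(x)-\beta t\|g\|$, then*

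$$
V_x(g)\ge\frac12\Big(\frac{(1-\beta)\,t\epsilon}{4L\delta}\Big)^d.
$$

*Proof.* Set $\theta=(1-\beta)\epsilon/(4L)$ and consider the cylinder

$$
Z=\{x+z-\tau\hat g:\ z\perp g,\ \|z\|\le\theta t,\ 0\le\tau\le t\}\subset\mathbb B_\delta(x).
$$

For each such $z$, Lipschitz continuity gives $f(x+z)-f(x+z-t\hat g)\le\beta t\|g\|+2L\theta t$. By Fubini's theorem and the fundamental theorem of calculus, the average of $\langle\nabla f,\hat g\rangle$ over $Z$ is at most

$$
\beta\|g\|+2L\theta\le\|g\|-(1-\beta)\epsilon+2L\theta=\|g\|-2L\theta.
$$

On the other hand, $\langle\nabla f,\hat g\rangle\ge\|g\|-2L$ almost everywhere. Hence $\langle\nabla f,\hat g\rangle<\|g\|$ on at least a fraction $\theta$ of $Z$. Finally, $\omega_d\le2\omega_{d-1}$, so $Z$ occupies at least a fraction $\frac12\theta^{d-1}(t/\delta)^d$ of the ball. ∎

The two lemmas together give the efficiency estimate.

**Theorem 2.5.** *Let $m\ge d+1$ and $\Delta=f(x_0)-\inf f$. Define*

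$$
\ell=\min\{\bar t,\gamma\delta/2\}\qquad\text{and}\qquad p=\frac14\Big(\frac{(1-\beta)\,\ell\epsilon}{4L\delta}\Big)^d.
$$

*Then Algorithm 1 returns a $(\delta,\epsilon)$-stationary point, and its number of iterations $T$ satisfies*

$$
\mathbb E\,T\le\Big(1+\frac{\Delta}{\beta\ell\epsilon}\Big)\frac1{P_m(d+1,p)}.
$$

*Proof.* Call iteration $k$ *good* if $V_{x_k}(g_k)\le p$. The trial lengths include a value $t\in[\ell,\delta/2]$. In a good iteration that does not stop, Lemma 2.4 shows that this value passes the Armijo test. Thus $t_k\ge\ell$, and $f$ decreases by more than $\beta\ell\epsilon$. No iteration increases $f$, so there are at most $1+\Delta/(\beta\ell\epsilon)$ good iterations.

By Lemma 2.3, each executed iteration is good with conditional probability at least $P_m(d+1,p)$. The expected number of good iterations is therefore at least $P_m(d+1,p)\,\mathbb E\,T$. ∎

The bounds (1.1) give two special cases.

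**Corollary 2.6.** *Suppose $\bar t\ge\gamma\delta/2$, and set $c=(1-\beta)\gamma/8$. For every $m\ge d+1$,*

$$
\mathbb E\,T\le4^{d+1}\Big(1+\frac{2\Delta}{\beta\gamma\delta\epsilon}\Big)\Big(\frac L{c\epsilon}\Big)^{d(d+1)}.
$$

*With $m=\lceil(d+1)/p\rceil$, the expected number of gradient evaluations is $O\big(d\,(1+\frac{\Delta}{\beta\gamma\delta\epsilon})(\frac L{c\epsilon})^d\big)$.*

In particular, the method terminates almost surely without any assumption of continuous differentiability. The proof also allows the backtracking to be cut off below $\ell$, which bounds the number of function evaluations per iteration.

## 3 Lower Bounds for Gradient Sampling

In this section, we show that Theorem 2.5 is sharp to leading order in the exponent. Throughout, $d\ge3$ and $m\ge d+1$. We say that the method *succeeds by time $K$* if one of $x_0,\dots,x_K$ is $(\delta,\epsilon)$-stationary, whether or not the method detects this. Our main lower bound is the following.

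**Theorem 3.1.** *Suppose that $\Delta\ge10\delta\epsilon$ and*

$$
q:=\Big(\frac{216\,d^2\epsilon}{\sqrt\beta\,L}\Big)^{d-2}\le1.
$$

*There are an $L$-Lipschitz maximum $f$ of $4(d-1)$ affine functions and a ball of radius $\delta\epsilon/L$ with the following property. Every $x_0$ in the ball satisfies $f(x_0)-\min f\le\Delta$, and from it Algorithm 1 succeeds by time $K$ with probability at most*

$$
K\cdot P_m(d-2,q)\cdot\min\{1,\,4\epsilon\bar t/\Delta\}.
$$

Take $\bar t=\delta$. Since $P_m(d-2,q)\le(mq)^{d-2}$, a fixed sample size requires $\Omega\big(\frac\Delta{\delta\epsilon}(L/\epsilon)^{(d-2)^2}\big)$ iterations. Since $P_m(d-2,q)\le mq$, every sample size requires $\Omega\big(\frac{\Delta}{\delta\epsilon q}\big)$ gradient evaluations. These bounds match the two parts of Corollary 2.6, up to $O(d)$ and $O(1)$ in the respective exponents.

The next two theorems show that neither the starting point nor the particular line search is responsible.

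**Theorem 3.2.** *Fix $d,m,L,\delta,\bar t,\beta,\gamma$, and a radius $R>0$. There are constants $c,C>0$ such that, for all small $\epsilon$, some convex piecewise linear $L$-Lipschitz function $f$ has the following property. Every $x_0\in\mathbb B_R(0)$ satisfies $f(x_0)-\min f\le C$, and from it Algorithm 1 succeeds by time*

$$
K=\Big\lfloor\frac c\epsilon\Big(\frac1{\epsilon\log(1/\epsilon)}\Big)^{(d-2)^2}\Big\rfloor
$$

*with probability at most $1/2$.*

**Theorem 3.3.** *Suppose that $q':=(2640\,d^2\epsilon/L)^{d-2}\le1$. Replace line 3 of Algorithm 1 by any rule that returns $t_k\ge0$ with $f(x_{k+1})\le f(x_k)$. There are a piecewise linear $L$-Lipschitz function $f$ and a ball of radius $\delta\epsilon/L$, both independent of the rule, with the following property. Every $x_0$ in the ball satisfies $f(x_0)-\inf f\le25\delta\epsilon$, and from it the method succeeds by time $K$ with probability at most $K\cdot P_m(d-2,q')$.*

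Theorem 3.3 covers exact line search, Wolfe line searches, null steps, and the choice $\beta=0$. The rule may even use complete knowledge of $f$.

All three proofs use the same geometry. Put $n=d-2$ and write $x=(s,r,w)\in\mathbb R\times\mathbb R\times\mathbb R^n$. Let $v_0,\dots,v_n\in\mathbb R^n$ be the vertices of a regular simplex inscribed in the unit sphere. Thus $\sum_jv_j=0$ and $\langle v_i,v_j\rangle=-1/n$ for $i\ne j$. The simplex has inradius $1/n$, so

$$
\psi(w):=\max_j\langle v_j,w\rangle\qquad\text{satisfies}\qquad\|w\|/n\le\psi(w)\le\|w\|.
$$

If $(s,r,w)$ is uniform in any ball of radius $\delta$, then for all $a>0$,

$$
\Pr\big[\|w\|\le a\big]\le\frac{\pi\delta^2\,\omega_na^n}{\omega_d\,\delta^d}=\frac d2\Big(\frac a\delta\Big)^n\le\Big(\frac{3a}{2\delta}\Big)^n. \tag{3.1}
$$

### 3.1 Stalling in a Valley

Consider a function of the form

$$
f(s,u)=2\epsilon|s|+\varphi(u),\qquad\varphi\ge0,\quad\varphi(0)=0. \tag{3.2}
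$$

Its graph is a valley whose floor descends along the $s$-axis. Write $x_k=(s_k,u_k)$, and let $N$ be the first index with $s_N\le\delta$, or $\infty$ if there is none.

For $k<N$, all subgradients in $\mathbb B_\delta(x_k)$ have first coordinate $2\epsilon$. Hence $x_k$ is not stationary and the method does not stop. Moreover, $g_k=(2\epsilon,g_k')$, where $g'_k$ is the minimal norm element of the convex hull of the $u$-parts of the bundle. Call such an iteration *blocked* if $\|g_k'\|\ge3\epsilon/\sqrt\beta$, and *free* if $g_k'=0$.

The next lemma says that all blocked iterations together make only bounded progress. It adapts the summability argument of Asl and Overton [1].

**Lemma 3.4.** *Let $K\le N$ be finite. Suppose that each iteration $k<K$ is blocked or free, and that $J$ of them are free. Then $\varphi(u_0)\ge\dots\ge\varphi(u_K)$ and*

$$
s_K\ge s_0-\frac{\varphi(u_0)}{2\epsilon}-J\bar t.
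$$

*Proof.* A free iteration leaves $u_k$ unchanged and decreases $s_k$ by at most $\bar t$. In a blocked iteration, write $x_{k+1}=x_k-\sigma g_k$, so that $s_k-s_{k+1}=2\epsilon\sigma$. The Armijo inequality and $|s_{k+1}|\ge s_{k+1}$ give

$$
\varphi(u_k)-\varphi(u_{k+1})\ge\beta\sigma\|g_k\|^2-4\epsilon^2\sigma\ge4\epsilon^2\sigma=2\epsilon(s_k-s_{k+1}).
$$

Summing over the blocked iterations and using $\varphi\ge0$ proves the claim. ∎

It remains to make free iterations rare. Set $\eta=5\epsilon/\sqrt\beta$ and $\kappa=(4n+1)\eta$. For $u=(r,w)$, define

$$
\varphi(r,w)=\max\Big\{-\kappa r+\tfrac L2\psi(w),\ \ \eta r+\tfrac L4\psi(w)\Big\}. \tag{3.3}
$$

This is the maximum of the linear functions with gradients

$$
a_j=\big(-\kappa,\tfrac L2v_j\big)\quad\text{and}\quad b_j=\big(\eta,\tfrac L4v_j\big),\qquad j=0,\dots,n.
$$

Assume $q\le1$. Then $\kappa\le L/8$ and $8n\eta\le L$, and the function (3.2) is $L$-Lipschitz. Considering the two signs of $r$ separately, we find

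$$
\max\big\{\eta|r|,\ \tfrac L4\psi(w)\big\}\le\varphi(r,w)\le\kappa|r|+\tfrac L2\|w\|. \tag{3.4}
$$

**Lemma 3.5.** *For the function (3.3), every iteration $k<N$ is blocked or free. If $r_k\le\varrho$ for some $\varrho\ge0$, then the iteration is free with conditional probability at most $P_m(n,q_\varrho)$, where*

$$
q_\varrho=\min\Big\{1,\Big(\frac{180\,n^2\epsilon\,(\varrho+\delta)}{\sqrt\beta\,L\delta}\Big)^n\Big\}.
$$

*Proof.* The $u$-parts of the bundle form a subset of $\{a_j\}\cup\{b_j\}$. There are three cases.

*Some $b_j$ is missing.* Put $z=(-1,-\frac{8n\eta}Lv_j)$, so that $\|z\|\le\sqrt2$. For $i\ne j$,

$$
\langle a_j,z\rangle=\kappa-4n\eta=\eta,\qquad\langle a_i,z\rangle=\kappa+4\eta,\qquad\langle b_i,z\rangle=-\eta+2\eta=\eta.
$$

Hence $\|g_k'\|\ge\eta/\sqrt2\ge3\epsilon/\sqrt\beta$, and the iteration is blocked.

*No $a_j$ is present.* Then the $r$-coordinate of $g'_k$ equals $\eta$, and the iteration is blocked.

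*All the $b_i$ and some $a_j$ are present.* With $\lambda=\frac{n+1}{4n+3}<\frac12$, we have

$$
\lambda a_j+(1-2\lambda)b_j+\sum_{i\ne j}b_i=0.
$$

Hence $g'_k=0$, and the iteration is free.

A free iteration therefore requires all $n+1$ vectors $b_i$, and at least $n$ of them must come from the random samples. One of the $b_i$ is active at $(r,w)$ only if

$$
\tfrac L4\psi(w)\le(\kappa+\eta)r. \tag{3.5}
$$

In the sampling ball, this implies $\|w\|\le24n^2\eta(\varrho+\delta)/L$. By (3.1), each sample satisfies this inequality with probability at most $q_\varrho$. ∎

*Proof of Theorem 3.1.* Let $f$ be given by (3.2) and (3.3), and put $S=\frac\Delta{2\epsilon}-\frac\delta2$. Let $x_0$ lie within distance $\delta\epsilon/L$ of $(S,0,0)$. Then

$$
f(x_0)-\min f\le2\epsilon S+\delta\epsilon=\Delta,\qquad\varphi(u_0)\le\delta\epsilon,\qquad s_0\ge S-\delta/2.
$$

Lemma 3.4 and (3.4) give $|r_k|\le\delta\epsilon/\eta\le\delta/5$ for all $k<N$. Since $q_{\delta/5}\le q$, Lemma 3.5 bounds the expected number of free iterations $k<\min\{N,K\}$ by $K\,P_m(n,q)$.

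Success by time $K$ requires $N\le K$. By Lemma 3.4, the number $J$ of free iterations before $N$ then satisfies $J\bar t\ge S-2\delta\ge\Delta/(4\epsilon)$. In particular, $J\ge1$. Markov's inequality completes the proof. ∎

Theorem 3.1 needs $L/\epsilon$ to be at least of order $d^2$. A different choice of $\varphi$ shows that the cost is exponential in $d$ even at constant accuracy.

**Proposition 3.6.** *Let $d\ge4$, and suppose that $q'':=\big(305\,\epsilon/(\sqrt\beta L)\big)^{d-3}\le1$. There are a convex piecewise linear $L$-Lipschitz function and a ball of radius $\delta\epsilon/L$ of starting points, each with gap at most $7\delta\epsilon$, from which Algorithm 1 succeeds by time $K$ with probability at most $Kmq''$.*

*Proof.* Put $\nu=d-3$ and $u=(z,w)\in\mathbb R^2\times\mathbb R^\nu$. Let $e_0,e_1,e_2\in\mathbb R^2$ be unit vectors with sum zero, and let $\eta'=6\epsilon/\sqrt\beta$. In (3.2), take

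$$
\varphi(z,w)=\max\Big\{\eta'\langle e_0,z\rangle+\tfrac L{2\sqrt\nu}\|w\|_1,\ \ \eta'\langle e_1,z\rangle,\ \ \eta'\langle e_2,z\rangle\Big\}\ge\tfrac{\eta'}2\|z\|.
$$

Start within distance $\delta\epsilon/L$ of $(3\delta,0,0)$. Suppose that no sample in an iteration activates one of the last two terms. Then the $z$-parts of the bundle take at most two of the three values $\eta'e_j$. So $\|g'_k\|\ge\eta'/2$, and the iteration is blocked.

While all iterations are blocked, Lemma 3.4 gives $s_k\ge2\delta$ and $\|z_k\|\le\delta/3$. A sample can then activate one of the last two terms only if $\|w\|_1\le a:=28\sqrt\nu\,\delta\epsilon/(\sqrt\beta L)$. This $\ell_1$-ball has volume $(2a)^\nu/\nu!\le(2ea/\nu)^\nu$. Since $\omega_{j-1}\le\sqrt j\,\omega_j$ for all $j$, the density of the $w$-part of a sample is at most $(\sqrt d/\delta)^\nu$. Using $d\le4\nu$, the product of these two bounds is at most $q''$. A union bound over the $Km$ samples completes the proof. ∎

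### 3.2 Arbitrary starting points: proof of Theorem 3.2

We use the same function (3.2)–(3.3), and show that the method itself falls to the floor of the valley. In this subsection, $c$ and $C$ denote positive constants independent of $\epsilon$ and $x_0$, whose values may change from line to line. Note that $\eta$ and $\kappa$ are constant multiples of $\epsilon$.

After translating $f$, we may take the starting points in the ball of radius $R$ around $(S,0,0)$, where $S=R+2\delta+LR/\epsilon$. Then $f(x_0)-\min f\le C$ and $\varphi(u_0)\le LR$. By Lemmas 3.4 and 3.5, the sequence $\varphi(u_k)$ is nonincreasing for $k\le N$. Thus (3.4) gives $\|w_k\|\le4nR$.

For a constant $A$, call the iterate $x_k$ *outer* if $\|w_k\|\ge A\epsilon(1+|r_k|)$.

**Lemma 3.7.** *If $A$ is large enough, the following holds for all small $\epsilon$. Whenever $k<N$ and $x_k$ is outer, we have $\varphi(u_{k+1})\le(1-c)\varphi(u_k)$ with conditional probability at least $c$.*

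*Proof.* At an outer iterate, $(\kappa+\eta)(|r_k|+\delta)\le C\|w_k\|/A\le4nRC/A$. In view of (3.5), we can fix $A$ so that only the pieces $a_j$ are active at points $(r,w)$ satisfying

$$
|r-r_k|\le\delta\qquad\text{and}\qquad\psi(w)\ge\min\{\|w_k\|/(2n),\ \delta/8\}. \tag{3.6}
$$

Put $\mu=\min\{\|w_k\|,\delta,\bar t\}/(4n^2)$, and sort the numbers $\langle v_j,w_k\rangle$ in decreasing order. The largest is at least $4n\mu$ and their sum is zero, so two consecutive ones differ by at least $\mu$. Let $I$ be the set of indices above the first such gap. Then $I$ is a nonempty proper subset of $\{0,\dots,n\}$. The numbers indexed by $I$ lie within $\delta/4$ of $\psi(w_k)$ and exceed all the others by at least $\mu$.

Fix $j\in I$, and consider the ball of radius $\delta/16$ around $x_k+(0,0,\frac\delta2v_j)$. On this ball, $\langle v_j-v_i,w\rangle\ge\delta/8$ for all $i\ne j$, and $\psi(w)\ge\delta/8$. By (3.6), the gradient there is $(2\epsilon,a_j)$. The vector $\nabla f(x_k)$ also has this form for some $j\in I$. Hence, with probability at least $16^{-dm}$,

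$$
G_k=\{(2\epsilon,a_j):j\in I\}.
$$

Suppose this event occurs. By symmetry, $g_k$ is the centroid of $G_k$, and its inner product with each member of $G_k$ equals $\|g_k\|^2$. Since $I$ is a proper subset, $\|g_k\|\ge L/(2n)$.

Along a step of length $t\le\mu/2$, condition (3.6) holds, $s$ stays positive, and the maximum defining $\psi$ is attained in $I$. Therefore $f(x_k-t\hat g_k)=f(x_k)-t\|g_k\|$, and every such $t$ passes the Armijo test. Consequently $t_k\ge\gamma\mu/2$, and for small $\epsilon$,

$$
\varphi(u_k)-\varphi(u_{k+1})\ge t_k(\beta\|g_k\|-2\epsilon)\ge c\mu.
$$

Finally, $\mu\ge c\|w_k\|$ because $\|w_k\|\le4nR$. At an outer iterate, $\|w_k\|\ge c\varphi(u_k)$ by (3.4). ∎

*Proof of Theorem 3.2.* Let $M$ be the first index for which $x_M$ is not outer. Lemma 3.7 gives

$$
\mathbb E\big[\varphi(u_k)\,1_{k<\min\{M,N\}}\big]\le(1-c^2)^kLR.
$$

At outer iterates, $\varphi(u_k)\ge c\epsilon$ by (3.4). Hence, for some integer $K_0\le C\log(1/\epsilon)$, the event $E=\{K_0<\min\{M,N\}\}$ has probability at most $1/4$.

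We claim that outside $E$, we have $|r_k|\le\varrho:=C\log(1/\epsilon)$ for all $k<N$. For $k\le K_0$, this follows from $|r_k|\le R+k\bar t$. If $K_0<k<N$, then $M\le K_0$, and (3.4) yields

$$
\eta|r_k|\le\varphi(u_k)\le\varphi(u_M)\le C\epsilon(1+|r_M|)\le C\epsilon\log(1/\epsilon).
$$

This proves the claim.

By Lemma 3.5, the expected number of free iterations $k<\min\{N,K\}$ with $|r_k|\le\varrho$ is at most

$$
K(mq_\varrho)^n\le CK\big(\epsilon\log(1/\epsilon)\big)^{n^2}.
$$

By Lemma 3.4, the event $N\le K$ requires at least $LR/(2\epsilon\bar t)$ free iterations. Markov's inequality now gives

$$
\Pr[N\le K]\le\tfrac14+CK\epsilon\big(\epsilon\log(1/\epsilon)\big)^{n^2}.
$$

This is at most $1/2$ when the constant $c$ in the theorem is small enough. ∎

### 3.3 Arbitrary line searches: proof of Theorem 3.3

Lemma 3.4 relies on sufficient decrease. To handle every monotone rule, we confine the search directions to a narrow cone and place a barrier across that cone.

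Set $\kappa=8\epsilon$, $\Lambda=L/2$, and $h=110\,n\kappa\delta$. Define $f(s,r,w)=2\epsilon|s|+\varphi(r,w)$, where now

$$
\varphi(r,w)=\max\Big\{\kappa(r-5\delta),\ \ -\kappa r+\min\big\{(h-\Lambda\psi(-w))_+,\ (2\kappa r+\Lambda\psi(w))_+\big\}\Big\}.
$$

This function is piecewise linear and $L$-Lipschitz, and $\inf f\ge-\frac52\kappa\delta=-20\delta\epsilon$. Let $x_0$ lie within distance $\zeta:=\delta\epsilon/L\le\delta/100$ of $(2\delta,0,0)$. Then $f(x_0)\le5\delta\epsilon$, which gives the stated gap.

In the region where $s>0$ and $r<\frac52\delta$, every gradient of $f$ is one of

$$
g^\circ=(2\epsilon,-\kappa,0)\qquad\text{and}\qquad(2\epsilon,\pm\kappa,\Lambda v_j),\quad j=0,\dots,n. \tag{3.7}
$$

Within this region, the gradient equals $g^\circ$ outside the cylinder $Z=\{\|w\|\le nh/\Lambda\}$. By (3.1), a sample from any ball of radius $\delta$ falls in $Z$ with probability at most $q'$. Define the convex cone

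$$
\mathcal C=\big\{(s,r,w):\ |s|\le r/2,\ \ \|w\|\le8n\kappa r/\Lambda\big\}.
$$

**Lemma 3.8.** *Let $G$ be a set of vectors from (3.7) that contains $g^\circ$ and in which some index $j$ does not appear. Then the minimal norm element $g$ of $\operatorname{conv}G$ satisfies $-g\in\mathcal C$.*

*Proof.* Write $g=(2\epsilon,g_r,g_w)$ as a convex combination of $G$, and let $\lambda$ be the total weight on the vectors other than $g^\circ$. Then

$$
\|g_w\|\ge\langle g_w,-v_j\rangle=\lambda\Lambda/n,\qquad g_r\le-\kappa(1-2\lambda),\qquad g_r^2+\|g_w\|^2\le\kappa^2.
$$

The last inequality holds because $\|g\|\le\|g^\circ\|$. It follows that $\lambda\le n\kappa/\Lambda\le1/4$, and hence $-g_r\ge\kappa/2=4\epsilon$. Moreover,

$$
\|g_w\|^2\le4\lambda\kappa^2\le4n\kappa^2\|g_w\|/\Lambda,
$$

so $\|g_w\|\le4n\kappa^2/\Lambda\le8n\kappa(-g_r)/\Lambda$. ∎

**Lemma 3.9.** *If $x=(s,r,w)\in x_0+\mathcal C$ and $f(x)\le f(x_0)$, then $s>\delta$ and $r\le\delta$.*

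*Proof.* Write $x-x_0=(s',r',w')$. It suffices to show that $r'\le\delta/2$. Suppose instead that $r'>\delta/2$, so that $r>0$.

We first check that $\varphi(r,w)\ge\kappa r/2$. If $r\ge10\delta$, this follows from the term $\kappa(r-5\delta)$. Otherwise $r'\le11\delta$, and

$$
\Lambda\psi(-w)\le\Lambda\|w\|\le\Lambda\zeta+88\,n\kappa\delta\le89\,n\kappa\delta.
$$

Both terms in the minimum are then at least $2\kappa r$, so $\varphi(r,w)\ge\kappa r$. In either case,

$$
f(x)\ge2\epsilon(2\delta-\zeta-r'/2)+4\epsilon(r'-\zeta)=4\delta\epsilon+3\epsilon r'-6\epsilon\zeta>5\delta\epsilon.
$$

This contradicts $f(x)\le f(x_0)$. ∎

*Proof of Theorem 3.3.* Call an iteration *ordinary* if fewer than $n$ of its samples fall in $Z$. We show by induction that $x_k\in x_0+\mathcal C$ as long as all earlier iterations are ordinary.

Suppose $x_k\in x_0+\mathcal C$. By monotonicity and Lemma 3.9, the ball $\mathbb B_\delta(x_k)$ lies in the region where (3.7) applies. In particular, $x_k$ is not stationary. If iteration $k$ is ordinary, then $G_k$ contains $g^\circ$ and at most $n$ other vectors, counting $\nabla f(x_k)$. One of the $n+1$ indices is therefore missing. Lemma 3.8 gives $-g_k\in\mathcal C$, and so $x_{k+1}\in x_0+\mathcal C$.

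Thus success by time $K$ requires that one of the first $K$ iterations is not ordinary. Each iteration fails to be ordinary with conditional probability at most $P_m(n,q')$. ∎

## 4 Faster Gradient Sampling without a Line Search

Theorem 3.3 shows that a step rule can make gradient sampling polynomial only if it sometimes increases $f$. In this section, we show that a constant step length suffices.

Uniform samples carry information about local averages of $f$, so we measure progress by such an average. Averaging is a standard device in this area; see, for example, [16]. Here the minimal norm direction descends on the average over a step of length about $\delta/\sqrt d$, with only a logarithmic dependence on $L/\epsilon$.

**Theorem 4.1.** *Let $\lambda=2\log(8L/\epsilon)$ and $\Delta=f(x_0)-\inf f$. Suppose that*

$$
m\ge\min\Big\{\frac{12(d+1)L}\epsilon,\ \frac{576L^2}{\epsilon^2}\Big\},
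$$

*and replace line 3 of Algorithm 1 by $t_k=t:=\delta/(8\sqrt{d\lambda})$. Then the method returns a $(\delta,\epsilon)$-stationary point, and its number of iterations $T$ satisfies*

$$
\mathbb E\,T\le2+\frac{16\sqrt{d\lambda}\,(\Delta+L\delta)}{\delta\epsilon}.
$$

We need two lemmas. With $y$ uniform in $\mathbb B_\delta(x_k)$, define the average size of a violation,

$$
W_k=\mathbb E_y\big(\|g_k\|-\langle\nabla f(y),\hat g_k\rangle\big)_+,
$$

and set $W_k=0$ if $g_k=0$.

**Lemma 4.2.** *Conditionally on the history before iteration $k$, we have $\mathbb E\,W_k\le\epsilon/6$.*

*Proof.* Suppose first that $m\ge12(d+1)L/\epsilon$. Since $W_k\le2L\,V_{x_k}(g_k)$, the claim follows from Lemma 2.3.

Suppose now that $m\ge576L^2/\epsilon^2$. Consider the functions $v\mapsto(\theta-\langle v,e\rangle)_+$ with $0\le\theta\le L$ and $\|e\|\le1$. The one with $(\theta,e)=(\|g_k\|,\hat g_k)$ vanishes at all sampled gradients. Hence $W_k$ is at most the largest difference between the true and empirical means over this class. Let $\sigma_1,\dots,\sigma_m$ be independent random signs. The symmetrization and contraction inequalities [17, Lemmas 26.2 and 26.9] give

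$$
\mathbb E\,W_k\le\frac2m\,\mathbb E\sup_{\theta,e}\sum_{i=1}^m\sigma_i\big(\theta-\langle\nabla f(y_i),e\rangle\big)\le\frac{4L}{\sqrt m}\le\frac\epsilon6.\qquad∎
$$

Let $\xi$ be uniform in the unit ball, put $\delta'=\delta\sqrt{1-1/(2d)}$, and define $F(x)=\mathbb E f(x+\delta'\xi)$.

**Lemma 4.3.** *If $\|g_k\|>\epsilon$, then $F(x_k)-F(x_{k+1})\ge t\big(\frac34\epsilon-\sqrt2\,W_k\big)$.*

*Proof.* For $\tau\in[0,t]$, set $y_\tau=x_k-\tau\hat g_k+\delta'\xi$. Fubini's theorem gives

$$
F(x_k)-F(x_{k+1})=\int_0^t\mathbb E_\xi\langle\nabla f(y_\tau),\hat g_k\rangle\,d\tau. \tag{4.1}
$$

If $-\langle\xi,\hat g_k\rangle<\sqrt{\lambda/d}$, then

$$
\|y_\tau-x_k\|^2\le\delta'^2+t^2+2t\delta\sqrt{\lambda/d}\le\delta^2\Big(1-\frac1{2d}+\frac1{64d}+\frac1{4d}\Big)<\delta^2.
$$

A cap of the unit ball at distance $a<1$ from the center lies in a ball of radius $\sqrt{1-a^2}$. Its relative volume is therefore at most $e^{-da^2/2}$. It follows that $y_\tau$ lies outside $\mathbb B_\delta(x_k)$ with probability at most $e^{-\lambda/2}=\epsilon/(8L)$.

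Inside that ball, the density of $y_\tau$ is at most $(\delta/\delta')^d\le\sqrt2$ times the uniform density. Hence

$$
\mathbb E_\xi\langle\nabla f(y_\tau),\hat g_k\rangle\ge\|g_k\|-\sqrt2\,W_k-2L\cdot\frac\epsilon{8L}\ge\frac34\epsilon-\sqrt2\,W_k.
$$

Substituting into (4.1) completes the proof. ∎

*Proof of Theorem 4.1.* Iteration $k$ is executed when $T>k$, and it takes a step when $T>k+1$. Keep the iterates constant after termination. By Lemmas 4.2 and 4.3,

$$
\mathbb E\big[F(x_k)-F(x_{k+1})\big]\ge\frac{3t\epsilon}4\Pr[T>k+1]-\frac{t\epsilon}4\Pr[T>k].
$$

Sum over $k<K$, and use $F(x_0)-\inf F\le\Delta+L\delta$. This gives

$$
\frac{t\epsilon}2\sum_{k<K}\Pr[T>k+1]\le\Delta+L\delta+\frac{t\epsilon}4.
$$

Letting $K\to\infty$ yields $\mathbb E\,T\le\frac32+2(\Delta+L\delta)/(t\epsilon)$, which proves the claim. ∎

In summary, when $\Delta\ge L\delta$, the constant-step method uses

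$$
\widetilde O\Big(\sqrt d\cdot\frac\Delta{\delta\epsilon}\cdot\min\Big\{\frac{dL}\epsilon,\frac{L^2}{\epsilon^2}\Big\}\Big)
$$

gradient evaluations in expectation. This total is a factor $\sqrt d$ above the bounds of [8], so it does not improve the known oracle complexity of the problem. The method needs no function values, and the gradients in each iteration can be computed in parallel. Its randomization cannot be dispensed with, in view of [9, 12, 15]. With the same sample size and the same minimal norm subproblem, Theorem 3.3 shows that every monotone step rule has worst-case cost exponential in the dimension.

## References

[1] A. Asl and M. L. Overton. Analysis of the gradient method with an Armijo–Wolfe line search on a class of non-smooth convex functions. *Optim. Methods Softw.*, 35(2):223–242, 2020.

[2] J. V. Burke, F. E. Curtis, A. S. Lewis, M. L. Overton, and L. E. A. Simões. Gradient sampling methods for nonsmooth optimization. In *Numerical Nonsmooth Optimization*, pages 201–225. Springer, 2020.

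[3] J. V. Burke, A. S. Lewis, and M. L. Overton. A robust gradient sampling algorithm for nonsmooth, nonconvex optimization. *SIAM J. Optim.*, 15(3):751–779, 2005.

[4] G. Calafiore and M. C. Campi. Uncertain convex programs: randomized solutions and confidence levels. *Math. Program.*, 102:25–46, 2005.

[5] M. C. Campi and S. Garatti. The exact feasibility of randomized solutions of uncertain convex programs. *SIAM J. Optim.*, 19(3):1211–1230, 2008.

[6] F. E. Curtis and X. Que. An adaptive gradient sampling algorithm for non-smooth optimization. *Optim. Methods Softw.*, 28(6):1302–1324, 2013.

[7] A. Cutkosky, H. Mehta, and F. Orabona. Optimal stochastic non-smooth non-convex optimization through online-to-non-convex conversion. In *ICML*, 2023.

[8] D. Davis, D. Drusvyatskiy, Y. T. Lee, S. Padmanabhan, and G. Ye. A gradient sampling method with complexity guarantees for Lipschitz functions in high and low dimensions. In *NeurIPS*, 2022.

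[9] Y. Ding and Y.-X. Yuan. Exponential deterministic query complexity of Goldstein stationarity. arXiv:2609.38082, 2026.

[10] A. A. Goldstein. Optimization of Lipschitz continuous functions. *Math. Program.*, 13:14–22, 1977.

[11] E. S. Helou, S. A. Santos, and L. E. A. Simões. On the local convergence analysis of the gradient sampling method for finite max-functions. *J. Optim. Theory Appl.*, 175:137–157, 2017.

[12] M. I. Jordan, G. Kornowski, T. Lin, O. Shamir, and M. Zampetakis. Deterministic nonsmooth nonconvex optimization. In *COLT*, 2023.

[13] K. C. Kiwiel. Convergence of the gradient sampling algorithm for nonsmooth nonconvex optimization. *SIAM J. Optim.*, 18(2):379–388, 2007.

[14] G. Kornowski. The complexity of finding stationary points in nonsmooth nonconvex optimization. arXiv:2609.17780, 2026.

[15] G. Kornowski. The exponential price of determinism in nonsmooth nonconvex optimization. arXiv:2609.23837, 2026.

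[16] T. Lin, Z. Zheng, and M. I. Jordan. Gradient-free methods for deterministic and stochastic nonsmooth nonconvex optimization. In *NeurIPS*, 2022.

[17] S. Shalev-Shwartz and S. Ben-David. *Understanding Machine Learning: From Theory to Algorithms*. Cambridge University Press, 2014.

[18] P. Wolfe. A method of conjugate subgradients for minimizing nondifferentiable functions. *Math. Programming Study*, 3:145–173, 1975.

[19] J. Zhang, H. Lin, S. Jegelka, S. Sra, and A. Jadbabaie. Complexity of finding stationary points of nonconvex nonsmooth functions. In *ICML*, 2020.
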